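\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\crv}{crv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}{\LARGE A Plank Theorem for Cylinders}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} Ball's plank theorem for symmetric convex bodies is extended to cylinders with measurable bases of any dimension $m$. This determines the least total cross-sectional volume of a covering by $N$ such cylinders, up to a factor depending only on $m$. For the Euclidean ball, a sharp inequality is obtained when the base spaces are isotropic. An application to Fourier coefficients of bounded functions is given.
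\end{quote}

\section{Introduction}

In 1951 Bang \cite{bang} proved that planks covering a convex body have total width at least the minimal width of the body. He asked whether this remains true when each plank is measured relative to the width of the body in its own direction. For centrally symmetric bodies Ball \cite{ball91} showed that it does: the relative widths add up to at least one. Bang's method was later extended to coverings by convex sets by Kadets \cite{kad05} and Ambrus \cite{ambrus}, and to certain non-convex multi-planks by Balitskiy \cite{bali}. These results measure the covering sets by widths or inradii.

Bang also raised the problem of coverings by cylinders, measured by the volumes of their bases. Here much less is known, and the half-area bound he suggested in $\R^3$ has recently been disproved \cite{openai}. The general lower bound for cylinders is due to Bezdek and Litvak \cite{bl09}. It rests on a comparison of volumes, and for planks in $\R^n$ it gives $1/n$ where Ball's theorem gives $1$. To our knowledge, it has remained open whether a corresponding gain is possible for measurable bases of higher dimension. We show that it is, and obtain the optimal order in the number of cylinders.

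We write $\|\cdot\|$ for the Euclidean norm, $B^n$ for the unit ball of $\R^n$, and $\pi_E$ for the orthogonal projection onto a subspace $E$. Lebesgue measure of the appropriate dimension is denoted by $V$.

\medskip\noindent{\bf Definition.} A \emph{cylinder of rank} $m$ in $\R^n$ is a set $C=A+E^\perp$, where $E$ is an $m$-dimensional subspace, the \emph{base space}, and the \emph{base} $A\subseteq E$ is measurable. Its \emph{cross-sectional volume} with respect to a convex body $K$ is
\[\crv_K(C)=V(A)/V(\pi_EK).\]

Bezdek and Litvak \cite[Section 3, Remark 2]{bl09} proved that if cylinders $C_1,\dots,C_N$ of rank $m$ cover $K\subset\R^n$, then
\begin{equation}\label{BL}
\sum_{i=1}^N\crv_K(C_i)\ge\binom nm^{-1}.
\end{equation}
Our first theorem does not involve the dimension $n$.

\begin{main}\label{thm1}
If an origin-symmetric convex body $K$ is covered by cylinders $C_1,\dots,C_N$ of ranks $m_1,\dots,m_N$, then
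\[\sum_{i=1}^N\sqrt{m_i}\,\crv_K(C_i)^{1/m_i}\ge1.\]
\end{main}

When all ranks equal one, this is Ball's theorem. Let $\beta(m,N)$ be the infimum of $\sum_i\crv_K(C_i)$ over all coverings of origin-symmetric convex bodies $K$, in any dimension, by $N$ cylinders of rank $m$. After projecting onto the sum of the base spaces we may assume that $n\le mN$, so (\ref{BL}) gives a lower bound of order $N^{-m}$. Theorem \ref{thm1} yields the true order:
\begin{equation}\label{order}
m^{-m/2}N^{1-m}\le\beta(m,N)\le N^{1-m}.
\end{equation}

The difficulty lies in the generality of the bases. A cylinder with a centrally symmetric convex base is contained in a plank of relative width at most $\crv_K(C)^{1/m}$. By the Rogers--Shephard inequality, the same holds up to a factor $2$ for every convex base. Ball's theorem therefore applies directly to such cylinders. For $m\ge2$ there is no such reduction in general, since a base of arbitrarily small volume may have large projections onto all lines.

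For the Euclidean ball, Akopyan, Karasev, and Petrov \cite[Conjecture 8.4]{akp}, restating a problem of Bezdek \cite{bez}, conjectured that the sum in (\ref{BL}) is at least $1$. This holds for $m=1$ by Bang's theorem, and for $m\ge n-2$ by a measure argument (see \cite{akp,bl09}). A simple example in Section 4 shows that it fails when $m\ge3$ and $n\ge2m$; compare the Hilbert space example of Kadets \cite{kad04}. The case $m=2$ is a real counterpart of Ball's complex plank theorem \cite{ball01}. Our second theorem concerns this question.

\begin{main}\label{thm2}
Let $B^n$ be covered by cylinders $C_1,\dots,C_N$ of ranks $m_i$ with base spaces $E_i$. If $c_1,\dots,c_N>0$ satisfy $\sum_ic_i\pi_{E_i}\le\Id$, then
\[\sum_{i=1}^N\frac1{c_i}\,\crv_{B^n}(C_i)^{2/m_i}\ge1.\]
\end{main}

The hypothesis holds in particular for \emph{isotropic} base spaces, that is, when $\sum_ic_i\pi_{E_i}=\Id$. Equality is attained for every orthogonal decomposition of $\R^n$. For $m=2$, Theorem \ref{thm2} gives the conjectured bound up to the operator norm of $\sum_i\pi_{E_i}$. We do not settle the conjecture for arbitrary base planes. Nor do we determine the best constant in (\ref{BL}) as a function of $n$ when $N$ is unrestricted.

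The proofs use one Brenier map in each base space, as in Barthe's proof \cite{barthe} of the multidimensional Brascamp--Lieb inequality and its inverse. We insert the dual Kantorovich potentials of these maps into Bang's maximization problem. This gives a version of Bang's lemma for measurable sets (Theorem \ref{bang}). For Theorem \ref{thm1} we also need a block form of the matrix symmetrization in \cite{ball91}. Section 5 contains two further applications.

\section{Background material}

This section fixes notation and records some standard facts on convex bodies and matrices. For the former we refer to \cite{schneider}.

A convex body is a compact convex set with non-empty interior. Put $\kappa_m=V(B^m)$. The \emph{volume radius} of a measurable set $A\subseteq\R^m$ is
\[r(A)=(V(A)/\kappa_m)^{1/m}.\]
Cylinders of rank $m$ are exactly the sets $C=T^{-1}(A)$, where $T:\R^n\to\R^m$ is linear and surjective and $A\subseteq\R^m$ is measurable. For every such representation,
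\[\crv_K(C)=V(A)/V(TK).\]

The following estimate is obtained by Macbeath's symmetrization argument \cite{macbeath}.

\begin{prop}\label{det}
Every convex body $L\subset\R^m$ contains points $y_1,\dots,y_m$ with $|\det(y_1,\dots,y_m)|\ge V(L)/\kappa_m$.
\end{prop}

\begin{proof}
Let $\Delta(L)$ be the largest such absolute determinant. Points of the Steiner symmetral of $L$ about the last coordinate hyperplane have the form $(z_k,(s_k-t_k)/2)$ with $(z_k,s_k),(z_k,t_k)\in L$. The determinant is linear in its last row, so this symmetrization does not increase $\Delta$. The same is true for every hyperplane through the origin. A suitable sequence of symmetrals converges to $r(L)B^m$, and $\Delta$ is continuous. Hence $\Delta(L)\ge r(L)^m$.
\end{proof}

Let $\mathcal H=\R^{m_1}\oplus\dots\oplus\R^{m_N}$, with inclusions $J_i:\R^{m_i}\to\mathcal H$. The components of $z\in\mathcal H$ are $z_i=J_i^{\rm T}z$, and the blocks of an operator $X$ on $\mathcal H$ are $X_{ij}=J_i^{\rm T}XJ_j$. For a function $\Psi$ on $\mathcal H$, we write $\nabla_i\Psi$ and $\nabla_i^2\Psi$ for its gradient and Hessian in the $i$-th variable.

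Let $\|X\|_1$ be the sum of the singular values of $X$, and $\|X\|_2$ its Hilbert--Schmidt norm. Then $\|X\|_1$ is the maximum of $\tr(XO)$ over orthogonal $O$. Restricting to block diagonal $O$, and using the Cauchy--Schwarz inequality, respectively, we get
\begin{equation}\label{norms}
\|X\|_1\ge\sum_{i=1}^N\|X_{ii}\|_1,\qquad \|XY\|_1\le\tfrac12\left(\|X\|_2^2+\|Y\|_2^2\right).
\end{equation}

\section{The Brenier map and Bang's lemma}

We need the existence of optimal transport maps only for uniform measures (see also \cite[Theorem 2.12]{villani}).

\medskip\noindent{\bf Brenier's Theorem.} (\cite{brenier}) \emph{Let $\Omega\subset\R^m$ be non-empty, bounded and open, and let $D\subset\R^m$ be a convex body. There is a lower semicontinuous function $\psi:D\to\R\cup\{\infty\}$, not identically $\infty$, such that the convex function
\begin{equation}\label{phi}
\varphi(y)=\max_{\eta\in D}\,\big(y\cdot\eta-\psi(\eta)\big),\qquad y\in\R^m,
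\end{equation}
satisfies, for every Borel set $Z\subseteq\R^m$,}
\begin{equation}\label{push}
\frac{V(\{y\in\Omega:\nabla\varphi(y)\in Z\})}{V(\Omega)}=\frac{V(Z\cap D)}{V(D)}.
\end{equation}

To pass from the usual formulation to this one, let $\varphi_0$ be a convex function satisfying (\ref{push}), and let $\psi$ be the restriction of its Legendre transform to $D$. For almost every $y\in\Omega$, the maximum in (\ref{phi}) is attained at $\nabla\varphi_0(y)$. Thus $\nabla\varphi=\nabla\varphi_0$ almost everywhere in $\Omega$.

The next lemma must hold at every point, since it will be applied at a maximizer. Its proof uses the standard comparison of subgradient images from the theory of the Monge--Amp\`ere equation (see \cite[Chapter 1]{gut}).

\begin{lem}\label{pot}
Let $D\subset\R^m$ be a convex body, let $a>0$, and let $A\subset\R^m$ be bounded and measurable with $V(A)<a^mV(D)$. There is a lower semicontinuous function $\psi:D\to\R\cup\{\infty\}$, not identically $\infty$, with the following property. If $\theta\in D$ and $y\in\R^m$ satisfy $\psi(\theta)<\infty$ and
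\begin{equation}\label{touch}
\psi(\eta)\ge\psi(\theta)+y\cdot(\eta-\theta)+\frac a2\|\eta-\theta\|^2\qquad\mbox{for all }\eta\in D,
\end{equation}
then $y\notin A$.
\end{lem}

\begin{proof}
Choose $0<c<a$ and a non-empty bounded open set $\Omega\supseteq A$ with
\begin{equation}\label{small}
V(\Omega)<c^mV(D).
\end{equation}
Let $\psi$ and $\varphi$ be given by Brenier's theorem, and suppose that (\ref{touch}) holds for some $y\in\Omega$. By (\ref{phi}) and (\ref{touch}), for every $h\in\R^m$,
\[0\le\varphi(y+h)-(y+h)\cdot\theta+\psi(\theta)\le\max_{\eta\in D}\Big(h\cdot(\eta-\theta)-\frac a2\|\eta-\theta\|^2\Big).\]
Call the middle expression $u(h)$. Then $u$ is convex and $0\le u(h)\le\|h\|^2/(2a)$. For $\delta>0$ consider the closed set
\[M=\Big\{h\in\R^m:\ u(h)\ge\frac{\|h\|^2}{2c}-\delta\Big\}.\]
It contains a neighborhood of the origin, and its points satisfy $(1/c-1/a)\|h\|^2\le2\delta$. Fix $\delta$ so small that $y+M\subseteq\Omega$.

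Suppose that $u$ is differentiable at $h\in M$, and put $p=\nabla u(h)$. By convexity,
\[u(cp)\ge u(h)+p\cdot(cp-h)\ge\frac{\|h-cp\|^2}{2c}+\frac{\|cp\|^2}{2c}-\delta,\]
so that $cp\in M$. Hence $\nabla\varphi$ sends almost every point of $y+M$ into $\theta+c^{-1}M$. Now (\ref{push}) gives
\[\frac{V(M)}{V(\Omega)}\le\frac{c^{-m}V(M)}{V(D)}.\]
Since $0<V(M)<\infty$, this contradicts (\ref{small}).
\end{proof}

For a quadratic function $\Psi$ and intervals $A_i$, the following theorem is a form of Bang's lemma. The use of non-quadratic functions in Bang's argument is due to Nazarov \cite{nazarov}.

\begin{theorem}\label{bang}
Let $D_i\subset\R^{m_i}$ be convex bodies and $a_i>0$, $1\le i\le N$. Let $\Psi\in C^2(\mathcal H)$ satisfy $\nabla_i^2\Psi\ge a_i\Id$ on $D=D_1\times\dots\times D_N$ for every $i$. If $A_i\subseteq\R^{m_i}$ are measurable sets with
\[V(A_i)<a_i^{m_i}V(D_i),\qquad1\le i\le N,\]
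then there is $\theta\in D$ such that $\nabla_i\Psi(\theta)\notin A_i$ for every $i$.
\end{theorem}

\begin{proof}
Intersecting $A_i$ with the compact set $\nabla_i\Psi(D)$, we may assume that $A_i$ is bounded. Let $\psi_i$ be the function which Lemma \ref{pot} assigns to $D_i$, $a_i$ and $A_i$. The upper semicontinuous function
\[\theta\mapsto\Psi(\theta)-\sum_{i=1}^N\psi_i(\theta_i)\]
attains a finite maximum at some $\theta\in D$. Fix $i$ and $\eta\in D_i$, and let $\theta'$ arise from $\theta$ by replacing $\theta_i$ with $\eta$. Maximality and Taylor's formula give
\[\psi_i(\eta)-\psi_i(\theta_i)\ge\Psi(\theta')-\Psi(\theta)\ge\nabla_i\Psi(\theta)\cdot(\eta-\theta_i)+\frac{a_i}2\|\eta-\theta_i\|^2.\]
This is (\ref{touch}) with $y=\nabla_i\Psi(\theta)$. Hence $\nabla_i\Psi(\theta)\notin A_i$.
\end{proof}

\section{Proof of the main results}

We deduce Theorem \ref{thm1} from a stronger inequality whose constant is sharp. The operator to which we want to apply Theorem \ref{bang} need not be symmetric. We therefore first move it into a position in which it is symmetric and has isotropic diagonal blocks. For blocks of size one, this step and the norm estimate that follows it are due to Ball \cite{ball91}.

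\begin{prop}\label{pos}
Let $G$ be an operator on $\mathcal H$ with $G_{ii}=\Id$ for all $i$, and let $a_1,\dots,a_N>0$. There exist an invertible block diagonal operator $\Theta=\Theta_1\oplus\dots\oplus\Theta_N$ and an orthogonal operator $U$ such that $H=\Theta GU$ is symmetric and positive semidefinite, with $H_{ii}=a_i\Id$ for all $i$.
\end{prop}

\begin{proof}
On the invertible block diagonal operators consider
\[F(\Theta)=\|\Theta G\|_1-\sum_{i=1}^Na_i\log|\det\Theta_i|.\]
Since $(\Theta G)_{ii}=\Theta_i$, the first inequality in (\ref{norms}) gives
\[F(\Theta)\ge\sum_{i,k}(s_{ik}-a_i\log s_{ik}),\]
where $s_{ik}$ are the singular values of $\Theta_i$. Thus $F$ has compact sublevel sets and attains its minimum at some $\Theta$. By polar decomposition, there is an orthogonal $U$ for which $H=\Theta GU$ is symmetric and positive semidefinite.

Let $X$ be symmetric and block diagonal. The second inequality in (\ref{norms}) gives
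\begin{align*}
\|(\Id+tX)\Theta G\|_1&=\|(\Id+tX)H^{1/2}H^{1/2}\|_1\\
&\le\tr H+t\tr(XH)+\tfrac12t^2\tr(X^2H).
\end{align*}
As $\tr H=\|\Theta G\|_1$, it follows that for small $t$ of either sign,
\[0\le F((\Id+tX)\Theta)-F(\Theta)\le t\sum_{i=1}^N\tr\big(X_{ii}(H_{ii}-a_i\Id)\big)+O(t^2).\]
The sum therefore vanishes for every such $X$, and so $H_{ii}=a_i\Id$.
\end{proof}

In the next theorem nothing is assumed about the off-diagonal blocks.

\begin{theorem}\label{matrix}
Let $G$ be an operator on $\mathcal H$ with $G_{ii}=\Id$ for all $i$. If $A_i\subseteq\R^{m_i}$ are measurable and $\sum_ir(A_i)^2<1$, then there is $z\in\mathcal H$ with $\|z\|\le1$ and $(Gz)_i\notin A_i$ for every $i$.
\end{theorem}

\begin{proof}
Choose $\rho_i>r(A_i)$ with $\sum_i\rho_i^2=1$, and apply Proposition \ref{pos} with $a_i=\rho_i^2/m_i$. Then $\tr H=1$. Put
\[d_i=|\det\Theta_i|^{1/m_i},\qquad D_i=\frac{\rho_id_i}{a_i}B^{m_i},\qquad\Psi(\theta)=\tfrac12\,\theta\cdot H\theta.\]
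We have $\nabla_i^2\Psi=a_i\Id$ and $V(\Theta_iA_i)<a_i^{m_i}V(D_i)$. Theorem \ref{bang} yields $\theta$ with $\theta_i\in D_i$ and $(H\theta)_i\notin\Theta_iA_i$ for all $i$. Let $z=U\theta$. Then
\[(Gz)_i=\Theta_i^{-1}(H\theta)_i\notin A_i.\]

It remains to bound $\|z\|$. By the inequality between the arithmetic and geometric means, $m_id_i^2\le\|\Theta_i\|_2^2$. Hence
\begin{equation}\label{z}
\|z\|^2=\|\theta\|^2\le\sum_{i=1}^N\frac{\rho_i^2d_i^2}{a_i^2}=\sum_{i=1}^N\frac{m_id_i^2}{a_i}\le\sum_{i=1}^N\frac{\|\Theta_i\|_2^2}{a_i}.
\end{equation}
From $\Theta G=HU^{\rm T}$ and $G_{ii}=\Id$ we get
\[\Theta_i=(H^{1/2}J_i)^{\rm T}(H^{1/2}U^{\rm T}J_i).\]
The first factor has operator norm $\sqrt{a_i}$, because $H_{ii}=a_i\Id$. The right side of (\ref{z}) is therefore at most
\[\sum_{i=1}^N\|H^{1/2}U^{\rm T}J_i\|_2^2=\|H^{1/2}U^{\rm T}\|_2^2=\tr H=1.\qedhere\]
\end{proof}

For an origin-symmetric convex body $K\subset\R^n$ and a cylinder $C=T^{-1}(A)$ of rank $m$, define
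\[\varrho_K(C)=\inf_S\left(\frac{V(A)}{V(TSB^m)}\right)^{1/m},\]
where $S:\R^m\to\R^n$ ranges over the linear maps such that $SB^m\subseteq K$ and $TS$ is invertible. Thus the base is compared with the projections of the centered $m$-dimensional ellipsoids in $K$. For a plank, $\varrho_K$ is the relative width.

\begin{theorem}\label{sharp}
If an origin-symmetric convex body $K$ is covered by cylinders $C_1,\dots,C_N$, then
\[\sum_{i=1}^N\varrho_K(C_i)\ge1.\]
\end{theorem}

\begin{proof}
Otherwise there are $w_i>\varrho_K(C_i)$ with $\sum_iw_i=1$. Write $C_i=T_i^{-1}(A_i)$, and choose $S_i$ with $S_iB^{m_i}\subseteq K$ and $V(A_i)<w_i^{m_i}V(T_iS_iB^{m_i})$. Applying $(T_iS_i)^{-1}$ to both $T_i$ and $A_i$, we may assume that
\[T_iS_i=\Id\qquad\mbox{and}\qquad r(A_i)<w_i.\]
The operator $G$ with blocks $G_{ij}=\sqrt{w_j/w_i}\,T_iS_j$ and the sets $w_i^{-1/2}A_i$ satisfy the hypotheses of Theorem \ref{matrix}. Let $z$ be the resulting vector, and put
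\[x=\sum_{j=1}^N\sqrt{w_j}\,S_jz_j.\]
Since $S_jz_j\in\|z_j\|K$ and $\sum_j\sqrt{w_j}\,\|z_j\|\le1$, we have $x\in K$. But $T_ix=\sqrt{w_i}\,(Gz)_i\notin A_i$ for every $i$, so $x$ is not covered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $C=T^{-1}(A)$ have rank $m$. By Proposition \ref{det}, there are $x_1,\dots,x_m\in K$ with
\[\kappa_m|\det(Tx_1,\dots,Tx_m)|\ge V(TK).\]
Let $S$ be the matrix with columns $x_k/\sqrt m$. Then $SB^m$ lies in the convex hull of the points $\pm x_k$, and hence in $K$. Moreover, $V(TSB^m)\ge m^{-m/2}V(TK)$. Consequently
\[\varrho_K(C)\le\sqrt m\,\crv_K(C)^{1/m},\]
and Theorem \ref{sharp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A_i\subseteq E_i$ be the bases, so that $\crv_{B^n}(C_i)^{1/m_i}=r(A_i)$. If the inequality fails, choose $\rho_i>r(A_i)$ with $\sum_i\rho_i^2/c_i=1$. On $E_1\times\dots\times E_N$ let
\[\Psi(\theta)=\tfrac12\|\theta_1+\dots+\theta_N\|^2.\]
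Then $\nabla_i\Psi(\theta)=\pi_{E_i}(\theta_1+\dots+\theta_N)$ and $\nabla_i^2\Psi=\Id$. By Theorem \ref{bang}, there are $\theta_i\in E_i$ with $\|\theta_i\|\le\rho_i$ such that $x=\sum_i\theta_i$ lies in none of the cylinders. However,
\[\|x\|^2=\sum_{i=1}^N\theta_i\cdot\pi_{E_i}x\le\Big(\sum_{i=1}^N\frac{\rho_i^2}{c_i}\Big)^{1/2}\Big(\sum_{i=1}^Nc_i\|\pi_{E_i}x\|^2\Big)^{1/2}\le\|x\|,\]
so $x\in B^n$, a contradiction.
\end{proof}

We now turn to the sharpness of these results. Let $w_i>0$ with $\sum_iw_i=1$. The body $\{x\in\mathcal H:\sum_i\|x_i\|\le1\}$ is covered by the cylinders $\{\|x_i\|\le w_i\}$, and this gives equality in Theorem \ref{sharp}. The Euclidean unit ball of $\mathcal H$ is covered by the cylinders $\{\|x_i\|^2\le w_i\}$, and this gives equality in Theorem \ref{thm2} with all $c_i=1$. For $m_i=m$ and $w_i=1/N$, the latter covering has total cross-sectional volume $N^{1-m/2}$. This is less than $1$ if $m\ge3$ and $N\ge2$.

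\begin{proof}[Proof of (\ref{order})]
By Theorem \ref{thm1} and H\"older's inequality,
\[\sum_{i=1}^N\crv_K(C_i)\ge N^{1-m}\Big(\sum_{i=1}^N\crv_K(C_i)^{1/m}\Big)^m\ge m^{-m/2}N^{1-m}.\]
In the first example above, with $m_i=m$ and $w_i=1/N$, each cylinder has cross-sectional volume $N^{-m}$. This gives the upper bound.
\end{proof}

These examples show that the exponents in Theorem \ref{thm1} cannot be increased. They leave open the following question.

\medskip\noindent{\bf Problem.} \emph{Can the factors $\sqrt{m_i}$ in Theorem \ref{thm1} be replaced by an absolute constant?}

\medskip

For rank two, Theorem \ref{thm2} can be compared with the measure argument. If $n\ge4$, the uniform probability measure on $S^{n-1}$ projects onto any plane with density at most $(n-2)/(2\pi)$. Cylinders of rank two covering $B^n$ therefore have total base area at least $2\pi/(n-2)$. For isotropic base planes with equal weights, the next bound is better whenever $N<n(n-2)/4$. It is of the conjectured constant order when $N=O(n)$.

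\begin{coro}
Let $B^n$ be covered by $N$ cylinders of rank two with bases $A_i\subseteq E_i$, and let $\lambda$ be the largest eigenvalue of $\sum_i\pi_{E_i}$. Then $\sum_iV(A_i)\ge\pi/\lambda$. In particular, if $\sum_i\pi_{E_i}$ is a multiple of the identity, then $\sum_iV(A_i)\ge\pi n/(2N)$.
\end{coro}

\begin{proof}
Take $c_i=1/\lambda$ in Theorem \ref{thm2}. In the isotropic case, comparing traces gives $\lambda=2N/n$.
\end{proof}

\section{General convex bodies and Fourier coefficients}

We conclude with two more applications of Theorem \ref{bang}. The first needs no symmetry, and compares each base with the largest parallel section of the body.

\begin{theorem}\label{sections}
Let a convex body $K\subset\R^n$ be covered by cylinders with bases $A_i\subseteq E_i$, where $\dim E_i=m_i$, and put $s_i=\max_xV(K\cap(E_i+x))$. Then
\[\sum_{i=1}^N\left(\frac{V(A_i)}{s_i}\right)^{1/m_i}\ge1.\]
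\end{theorem}

\begin{proof}
Otherwise there are $w_i>0$ with $\sum_iw_i=1$ and $V(A_i)<w_i^{m_i}s_i$. Let $K_i=K\cap(E_i+x_i)$ have volume $s_i$, and put $t=\sum_iw_ix_i$. Apply Theorem \ref{bang} with $a_i=1$ and
\[D_i=w_i(K_i-x_i)\subset E_i,\qquad\Psi(\theta)=\tfrac12\|t+\theta_1+\dots+\theta_N\|^2.\]
We obtain an uncovered point $t+\sum_i\theta_i$ in $\sum_iw_iK_i\subseteq K$, a contradiction.
\end{proof}

In every direction a convex body has a chord at least as long as its minimal width. Theorem \ref{sections} therefore contains Bang's theorem. It also holds with equality for the covering that led Bang to his half-area question. Cut a regular tetrahedron by a plane parallel to two opposite edges, dividing their distance in the ratio $w:(1-w)$. Cover each piece by the smallest cylinder parallel to its edge. The projection of the tetrahedron along an edge coincides with its section by a plane of symmetry, so the two quotients $V(A_i)/s_i$ are $w^2$ and $(1-w)^2$.

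De Leeuw, Katznelson, and Kahane \cite{dlkk} showed that the Fourier coefficients of a continuous function can exceed any given square summable sequence in modulus. In other words, they can avoid centered discs of finite total area. Nazarov \cite{nazarov} derived general results of this kind by Bang's method. Combining his argument with Theorem \ref{bang}, we find that for bounded functions the discs may be replaced by arbitrary measurable sets.

\begin{theorem}
If $A_j\subset\mathbb C$, $j\in\mathbb Z$, are measurable and $\sum_jV(A_j)<4\pi/27$, then there is a function $f$ on the circle with $\|f\|_\infty\le1$ and $\hat f(j)\notin A_j$ for every $j\in\mathbb Z$.
\end{theorem}

\begin{proof}
By outer regularity we may assume that the sets $A_j$ are open. By weak* compactness of the unit ball of $L_\infty$, it then suffices to treat finitely many indices $j$. For these, choose $\rho_j>0$ with $\sum_j\rho_j^2=1/2$ and $V(A_j)<\frac8{27}\pi\rho_j^2$. Identify $\mathbb C$ with $\R^2$, let $D_j=\rho_jB^2$, and define
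\[g_\theta(t)=\sum_j\theta_je^{{\rm i}jt},\qquad\Psi(\theta)=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+|g_\theta(t)|^2}\,dt.\]
Then $\nabla_j\Psi(\theta)=\hat f_\theta(j)$, where $f_\theta=g_\theta/\sqrt{1+|g_\theta|^2}$ has modulus less than one. The Hessian of $\zeta\mapsto\sqrt{1+|\zeta|^2}$ is at least $(1+|\zeta|^2)^{-3/2}\Id$. If $\theta_j\in D_j$ for all $j$, then $|g_\theta|^2$ has mean at most $1/2$, and Jensen's inequality gives
\[\nabla_j^2\Psi(\theta)\ge a\,\Id,\qquad a=(3/2)^{-3/2}.\]
Since $a^2=8/27$, Theorem \ref{bang} applies.
\end{proof}

The hypothesis is best possible up to the value of the constant. By Parseval's identity, no such function exists when the $A_j$ are centered discs of total area greater than $\pi$.

\end{document}
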